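\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PFA}{\textsf{PFA}}
\newcommand{\MA}{\textsf{MA}}
\newcommand{\CH}{\textsf{CH}}
\newcommand{\ZFC}{\textsf{ZFC}}
\newcommand{\OCA}{\textsf{OCA}}
\newcommand{\PPI}{\textsf{PPI}}
\newcommand{\IS}{\textsf{IS}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cl}{\overline}

\begin{document}

\title{Hereditarily normal manifolds and the Proper Forcing Axiom\thanks{\textit{keywords:} nonmetrizable manifolds, hereditary normality, Proper Forcing Axiom, Martin's Axiom, side conditions. \newline\textit{AMS Classification:} 03E57, 03E35, 54A35, 54D15, 54E35.}}
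\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Proper Forcing Axiom (\PFA) implies that every hereditarily normal manifold of dimension at least two is metrizable. Nyikos had proved this for manifolds that are also hereditarily collectionwise Hausdorff. Dow and Tall obtained the unrestricted statement in extensions by a Souslin tree, where $\MA_{\omega_1}$ fails. Our result comes from a structure theorem: under \PFA, a connected, hereditarily normal space that is locally compact, locally connected and locally metrizable is either metrizable or contains a closed copy of $\omega_1$ made of cut points. We also show, without large cardinals, that the metrization theorem is consistent with Martin's Axiom and $\mathfrak{c}=\omega_2$.
\end{abstract}

\section{Introduction}

A classical theorem says that a connected manifold is metrizable if and only if it is Lindel\"of.\footnote{Manifolds are Hausdorff and locally Euclidean. No countability assumption is made.} Whether a separation axiom can take the place of the Lindel\"of property depends on set theory. Rudin and Zenor \cite{RZ} used the Continuum Hypothesis (\CH) to build a perfectly normal surface that is not metrizable. In the other direction, we have:

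\begin{theorem}[Rudin \cite{Rudin}]
$\MA+\neg\CH$ implies that every perfectly normal manifold is metrizable.
\end{theorem}

The long line shows that perfect normality cannot be weakened to hereditary normality in dimension one. Nyikos \cite{Ny83} asked if it is consistent that there are no counterexamples in higher dimensions. Two decades later he proved the following:

\begin{theorem}[Nyikos \cite{Ny02,Ny03,Ny04}]\label{thm:nyikos}
\PFA\ implies that every hereditarily normal, hereditarily collectionwise Hausdorff manifold of dimension at least two is metrizable.
\end{theorem}

Martin's Axiom is not enough for this. In \cite{NyAnti}, Nyikos announces a nonmetrizable, hereditarily collectionwise normal surface from a club guessing principle compatible with $\MA_{\omega_1}$. The consistency problem was eventually solved by moving away from \PFA:

\begin{theorem}[Dow and Tall \cite{DT}]\label{thm:DT}
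$\PFA(S)[S]$ implies that every hereditarily normal manifold of dimension at least two is metrizable. This conclusion is consistent relative to \ZFC.
\end{theorem}

The models in Theorem \ref{thm:DT} are extensions by a coherent Souslin tree. In them, normal first countable spaces are $\omega_1$-collectionwise Hausdorff, which supplies what is needed of the extra hypothesis in Theorem \ref{thm:nyikos}. Tall \cite{Tall} lists the conclusion of Theorem \ref{thm:DT} among the statements for which no other method of proving consistency is known. Under $\MA_{\omega_1}$ this route is closed, because a $Q$-set gives a locally compact, locally metrizable, perfectly normal space that is not $\omega_1$-collectionwise Hausdorff. So these theorems leave two questions unanswered:

\begin{enumerate}
\item Does \PFA\ decide Nyikos' problem? That is, can ``hereditarily collectionwise Hausdorff'' be deleted from Theorem \ref{thm:nyikos}?
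\item Is the conclusion of Theorem \ref{thm:DT} even compatible with $\MA_{\omega_1}$?
\end{enumerate}

Both answers are positive.

\begin{theorem}\label{thm:A}
\PFA\ implies that every hereditarily normal manifold of dimension at least two is metrizable.
\end{theorem}

\begin{theorem}\label{thm:C}
If \ZFC\ is consistent, then so is $\ZFC+\MA+\mathfrak{c}=\omega_2+{}$``every hereditarily normal manifold of dimension at least two is metrizable''.
\end{theorem}

The proofs use very little of the Euclidean structure. Call a space \emph{locally Peano} if it is locally compact, locally connected and locally metrizable. Theorem \ref{thm:A} is a special case of the next result, which also covers manifolds with boundary, Hilbert cube manifolds and Menger manifolds.

\begin{theorem}\label{thm:B}
Assume \PFA\ and let $X$ be a hereditarily normal, locally Peano space.
\begin{enumerate}
\item $X$ is hereditarily collectionwise Hausdorff.
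\item If $X$ is connected and not metrizable, then it contains a closed copy of $\omega_1$ all of whose points are cut points of $X$.
\end{enumerate}
\end{theorem}

The main difficulty is the following. We will have $\omega_1$ compact sets and will need to separate their union from a given closed set. Normality can handle any selection of one point from each compact set, but there are too many selections to handle them one at a time. We get around this with a consequence of \PFA\ which gives every $\omega_1$-generated ideal a largest orthogonal set modulo the nonstationary ideal. Inside each of our compact sets, this principle isolates the part that escapes to infinity. Hereditary normality and local connectedness then force that part to be clopen.

The paper is organized in the following way. Sections \ref{sec:notation} to \ref{sec:prelimforcing} contain notation and background. Section \ref{sec:principles} states the three principles on which the topological argument rests. That argument occupies Sections \ref{sec:separable} to \ref{sec:cut} and involves no forcing. In Section \ref{sec:frames} we define a forcing with models as side conditions. It is used in Section \ref{sec:PFA} to prove Theorems \ref{thm:A} and \ref{thm:B}, and in Section \ref{sec:MA} to prove Theorem \ref{thm:C}. We finish with some questions.

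\section{Notation}\label{sec:notation}

Spaces are Hausdorff unless we say otherwise. Two sets are \emph{separated} if each misses the closure of the other. A space is hereditarily normal if and only if separated sets always have disjoint open neighborhoods. It is \emph{hereditarily collectionwise Hausdorff} if the points of any discrete subspace have pairwise disjoint open neighborhoods. A \emph{continuum} is a nonempty compact connected space. A point $x$ of a connected space $X$ is a \emph{cut point} if $X\setminus\{x\}$ is disconnected. The boundary of $V$ is denoted by $\partial V$.

Let $\langle L_i\mid i\in I\rangle$ be a family of subsets of a space $Y$. An \emph{accumulation point} of the family is a point each of whose neighborhoods meets $L_i$ for infinitely many $i$. The family is:
\begin{enumerate}
\item \emph{locally finite} if it has no accumulation points;
\item \emph{locally countable} if each point has a neighborhood meeting $L_i$ for only countably many $i$;
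\item \emph{cellular} if there are pairwise disjoint open sets $R_i\supseteq L_i$;
\item \emph{$\omega$-bounded} if for each countable $E\subseteq I$, some compact subset of $Y$ meets $L_i$ for all $i\in E$.
\end{enumerate}
The size of a family is the size of its index set. An infinite family cannot be both locally finite and $\omega$-bounded. We apply these words to families of points by identifying a point with its singleton.

The \emph{height} of a countable elementary submodel $N$ is $\delta_N=N\cap\omega_1$.

\section{Preliminaries on locally Peano spaces}

We will use two standard facts about components (see 6.1.23 and 6.1.25 of \cite{Eng}).

\begin{lemma}\label{lem:components}
\begin{enumerate}
\item If $C$ is a compact component of a locally compact space and $U$ is a neighborhood of $C$, then there is a compact open set $Q$ with $C\subseteq Q\subseteq U$.
\item If $A$ is a nonempty closed proper subset of a continuum, then every component of $A$ meets the boundary of $A$ in that continuum.
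\end{enumerate}
\end{lemma}

Open subspaces of locally Peano spaces are locally Peano. The following facts are routine.

\begin{lemma}\label{lem:basic}
Let $Y$ be locally Peano.
\begin{enumerate}
\item Every Lindel\"of subset of $Y$ is contained in a second countable open set.
\item Any two points of a connected open set $U$ lie in a continuum contained in $U$.
\item Cellular families are locally countable.
\item If $P$ is the closure of an $\omega$-bounded family of points, then every countable subset of $P$ has compact closure.
\end{enumerate}
\end{lemma}

A \emph{filtration} of $Y$ is a continuous $\subseteq$-increasing sequence $\langle Y_\alpha\mid\alpha<\omega_1\rangle$ of second countable open sets with union $Y$. A locally Peano space has a filtration exactly when its weight is at most $\omega_1$. Given a filtration, we write
\[
B_\alpha=\cl{Y_\alpha}\setminus Y_\alpha .
\]
Every Lindel\"of set is contained in some $Y_\alpha$, and every family with $L_\alpha\cap Y_\alpha=\emptyset$ is locally countable. If $U\subseteq Y$ is open, then the sets $U\cap Y_\alpha$ form a filtration of $U$ whose boundaries are the sets $U\cap B_\alpha$.

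The next lemma is a pressing down argument in the tradition of \cite{ReZ} and \cite{Rudin}.

\begin{lemma}\label{lem:zero}
Let $Y$ be a locally Peano space with a filtration and let $Z\subseteq Y$ be a zero set. Let $S$ be the set of all $\delta$ such that some compact, relatively open subset of $Z\setminus Y_\delta$ meets $B_\delta$. Then $S$ is nonstationary.
\end{lemma}

\begin{proof}
Suppose that $S$ is stationary. We may assume that it consists of limit ordinals. Write $Z=f^{-1}(0)$ with $f:Y\to[0,1]$ continuous. For $\delta\in S$, fix a witness $Q_\delta$ and a point $x_\delta\in Q_\delta\cap B_\delta$. Choose an open $V_\delta\supseteq Q_\delta$ whose closure is compact and misses the closed set $(Z\setminus Y_\delta)\setminus Q_\delta$. Then $f$ is positive on the compact set $\partial V_\delta\setminus Y_\delta$. Shrinking $S$, we find $n$ such that $f>1/n$ on all of these sets. Let $O=\{y\mid f(y)<1/n\}$.

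The set $\partial V_\delta\cap\cl O$ is a compact subset of $Y_\delta$, so it is contained in $Y_\xi$ for some $\xi<\delta$. Each $Y_\xi$ has a countable cofinal family of compact subsets. By pressing down, we may therefore assume that there are $\xi<\min S$ and a compact $K\subseteq Y_\xi$ such that $\partial V_\delta\cap\cl O\subseteq K$ for all $\delta\in S$.

Let $G_\delta$ be the component of $x_\delta$ in $O\setminus K$. It is open and misses $\partial V_\delta$, so $G_\delta\subseteq V_\delta$. Since $x_\delta\in B_\delta$, the set $G_\delta$ meets $Y_\zeta$ for some $\zeta<\delta$. Press down again to fix $\zeta$. The separable open set $Y_\zeta$ meets only countably many components of $O\setminus K$, so $G_\delta$ is the same set $G$ for uncountably many $\delta$. Now $G$ has compact closure, and yet it contains points outside $Y_\delta$ for arbitrarily large $\delta$. This is a contradiction.
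\end{proof}

\section{Preliminaries on forcing}\label{sec:prelimforcing}

The material in this section is needed only for Theorem \ref{thm:C}. Our references for proper forcing are \cite{Abraham} and \cite{Shelah}.

We will use Shelah's \emph{$\omega_2$-properness isomorphism condition} ($\omega_2$-p.i.c.). To prove that $\bP$ has it, it is enough to check the following for all large $\theta$. Suppose that $M_0,M_1\prec H(\theta)$ are countable and contain $\bP$, that $\pi:M_0\to M_1$ is an isomorphism which is the identity on $M_0\cap M_1$, and that $p\in\bP\cap M_0$. Then some $(M_0,\bP)$-generic $q\leq p,\pi(p)$ forces that $r\in\dot G\leftrightarrow\pi(r)\in\dot G$ for all $r\in\bP\cap M_0$.

\begin{theorem}[Shelah {\cite[VIII.2]{Shelah}}]\label{thm:pic}
Assume \CH. Proper forcings of size $\omega_1$ have the $\omega_2$-p.i.c. A countable support iteration of length $\omega_2$ of proper forcings with the $\omega_2$-p.i.c.\ is proper and $\omega_2$-c.c., and its proper initial segments preserve \CH.
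\end{theorem}

\begin{theorem}[Todorcevic {\cite[Theorem 4.4]{Partition}}]\label{thm:OCACH}
Assume \CH. If an open graph on a separable metric space is not countably chromatic, then a c.c.c.\ forcing of size $\omega_1$ adds an uncountable complete subgraph to it.
\end{theorem}

We also need the following form of the preservation of properness.

\begin{lemma}\label{lem:master}
Let $\langle\bP_\eta,\dot\bQ_\eta\mid\eta<\lambda\rangle$ be a countable support iteration of proper forcings, and let $M$ be a countable elementary submodel containing it. For $\eta\in M\cap\lambda$, let $\dot E_\eta$ be a $\bP_\eta$-name. Assume that each $(M,\bP_\eta)$-generic condition forces that $\dot E_\eta$ consists of $(M[\dot G_\eta],\dot\bQ_\eta)$-generic conditions and that every element of $\dot\bQ_\eta\cap M[\dot G_\eta]$ has an extension in $\dot E_\eta$.

Then for each $p\in\bP_\lambda\cap M$ there is an $(M,\bP_\lambda)$-generic $q$ forcing $p\in\dot G$ and such that $q\upharpoonright\eta\Vdash q(\eta)\in\dot E_\eta$ for all $\eta\in M\cap\lambda$.
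\end{lemma}

\begin{proof}
Add the last requirement to the inductive hypothesis in the proof of the Properness Extension Lemma (see \cite[Section 2]{Abraham}). At a successor step, that proof takes for $q(\eta)$ an arbitrary generic extension of a condition in $M[\dot G_\eta]$, and we take one in $\dot E_\eta$. At a limit step, $q$ is the union of an end-extending sequence of conditions given by the inductive hypothesis, so the requirement is inherited.
\end{proof}

\section{The three principles}\label{sec:principles}

The first principle is Todorcevic's Open Coloring Axiom, which follows from \PFA\ \cite[Chapter 8]{Partition}.

\begin{quote}
\OCA: An open graph on a separable metric space is countably chromatic or has an uncountable complete subgraph.
\end{quote}

The second is a form of Fremlin's theorem \cite{Fremlin} on perfect preimages of $\omega_1$ under \PFA.

\begin{quote}
\PPI: Let $\Omega$ be a first countable, countably compact space of size at most $\mathfrak c$, and let $h:\Omega\to\omega_1$ be continuous with unbounded image. Then there are a club $C$ and a continuous $w:C\to\Omega$ such that $h(w(\delta))=\delta$ for all $\delta\in C$.
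\end{quote}

For the third, an \emph{$\omega_1$-generated ideal} will mean an ideal $\cJ$ on $\omega_1$ generated by the finite sets together with $\omega_1$ countable sets. A set $A\subseteq\omega_1$ is \emph{orthogonal} to $\cJ$ if it has finite intersection with every member of $\cJ$. It is \emph{inside} $\cJ$ if all of its countable subsets belong to $\cJ$.

Let $\cF$ be a proper, countably complete filter on $\omega_1$ that extends the club filter. A set is \emph{positive} if it meets every member of $\cF$, and ``almost all'' refers to $\cF$. Positive sets are stationary.

\begin{definition}
The \emph{ideal splitting principle} $\IS(\cF)$ is the following statement. For every $\omega_1$-generated ideal $\cJ$ there is a set $A$ orthogonal to $\cJ$ such that every positive set disjoint from $A$ has a positive subset inside $\cJ$.
\end{definition}

This principle is related to the stationary and club dichotomies of Abraham and Todorcevic \cite{AT} and of Eisworth and Nyikos \cite{EN}. The additional feature is that the single set $A$ contains, modulo $\cF$, every set orthogonal to $\cJ$. This lets us work with infinitely many ideals at once.

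\begin{lemma}\label{lem:split}
Assume $\IS(\cF)$. Let $Y$ be a locally Peano space of weight at most $\omega_1$ and let $\langle L_\alpha\mid\alpha\in S\rangle$ be a locally countable family in $Y$, where $S\subseteq\omega_1$. There is $A\subseteq S$ such that:
\begin{enumerate}
\item The family is locally finite on $A$.
\item Every positive subset of $S\setminus A$ has a positive subset on which the family is $\omega$-bounded.
\end{enumerate}
In particular, if $S$ is positive, then it has a positive subset on which the family is locally finite or $\omega$-bounded.
\end{lemma}

\begin{proof}
Let $\cJ$ be generated by the finite sets and the countable sets $\{\alpha\in S\mid L_\alpha\cap K\neq\emptyset\}$, for $K\subseteq Y$ compact. It is $\omega_1$-generated, since $Y$ has a cofinal family of at most $\omega_1$ compact sets. Let $A$ be the intersection of $S$ with the set given by $\IS(\cF)$. The first point follows from local compactness. If $T\subseteq S$ is inside $\cJ$, then $L_\alpha=\emptyset$ for only finitely many $\alpha\in T$, and the family is $\omega$-bounded on the rest of $T$.
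\end{proof}

\medskip
\noindent\textbf{Standing assumptions.} In Sections \ref{sec:separable} to \ref{sec:cut} we assume \OCA\ and $\IS(\cF)$. The letter $Y$ denotes an arbitrary hereditarily normal, locally Peano space with a filtration $\langle Y_\alpha\mid\alpha<\omega_1\rangle$. Everything proved for $Y$ thus applies to its open subspaces too.

\section{Separable closed subspaces}\label{sec:separable}

Nyikos, Soukup and Veli\v{c}kovi\'c \cite{NSV} proved that \OCA\ rules out hereditarily normal $\gamma\mathbb N$-spaces, in which a countable set accumulates to a copy of $\omega_1$. We need a related statement for families of compact sets. The proof uses the usual open graph associated with a gap \cite[Chapter 8]{Partition}.

\begin{lemma}\label{lem:pairs}
Let $x_\alpha\neq y_\alpha$ be points of $Y$ for $\alpha<\omega_1$. There is an uncountable $T$ such that $\{x_\alpha\mid\alpha\in T\}$ and $\{y_\alpha\mid\alpha\in T\}$ are separated.
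\end{lemma}

\begin{proof}
Suppose first that some $Y_\xi$ contains $x_\alpha$ for uncountably many $\alpha$. Then a single member $V$ of a countable base for $Y_\xi$ satisfies $x_\alpha\in V$ and $y_\alpha\notin\cl V$ for uncountably many $\alpha$, and we are done. The same argument works with the two families interchanged.

So assume that both families are locally countable. Apply Lemma \ref{lem:split} twice, reindexing by $\omega_1$ each time. We may then assume that each of the two families is locally finite or $\omega$-bounded. Hence every countable set of our points has Lindel\"of closure. Thinning out recursively, we get an increasing sequence $\langle\xi_\alpha\mid\alpha<\omega_1\rangle$ such that
\[
\cl{\{x_\beta,y_\beta\mid\beta<\alpha\}}\subseteq Y_{\xi_\alpha}\quad\text{and}\quad x_\alpha,y_\alpha\notin Y_{\xi_\alpha}.
\]
Now all the points are distinct and form a discrete subspace. Disjoint subsets of a discrete subspace are separated.
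\end{proof}

\begin{proposition}\label{prop:separable}
Let $F\subseteq Y$ be closed and separable. No uncountable, locally countable family of compact subsets of $F$ is $\omega$-bounded.
\end{proposition}

\begin{proof}
We may assume $F\neq\emptyset$. Let $\langle d_k\mid k\in\omega\rangle$ list a dense subset of $F$, with each point repeated infinitely often. Let $\mathcal X\subseteq\mathcal P(\omega)^2$ consist of the pairs $(a,b)$ of disjoint infinite sets such that $\langle d_k\mid k\in a\rangle$ and $\langle d_k\mid k\in b\rangle$ converge to distinct points. Connect $(a,b)$ and $(a',b')$ if $(a\cap b')\cup(a'\cap b)\neq\emptyset$. This is an open graph.

We check that it has no uncountable complete subgraph. Take $(a_\alpha,b_\alpha)\in\mathcal X$ for $\alpha<\omega_1$, with limits $x_\alpha$ and $y_\alpha$. By Lemma \ref{lem:pairs} and hereditary normality, we may assume that there are disjoint open sets $U$ and $V$ containing all the $x_\alpha$ and all the $y_\alpha$ respectively. We may also assume that there is one $m$ such that $d_k\in U$ for $k\in a_\alpha\setminus m$ and $d_k\in V$ for $k\in b_\alpha\setminus m$, and that $a_\alpha\cap m$ and $b_\alpha\cap m$ do not depend on $\alpha$. Then no two of the pairs are connected.

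By \OCA, $\mathcal X$ is a union of independent sets $\mathcal X_n$ for $n\in\omega$. Let $c_n=\bigcup\{a\mid(a,b)\in\mathcal X_n\}$. For $(a,b)\in\mathcal X_n$ we have $a\subseteq c_n$ and $b\cap c_n=\emptyset$. Define $t_k\in2^\omega$ by letting $t_k(n)=1$ if and only if $k\in c_n$. Let $\Gamma\subseteq F\times2^\omega$ be the set of accumulation points of $\langle(d_k,t_k)\mid k\in\omega\rangle$. This set is closed, and it projects onto $F$ because $2^\omega$ is compact.

If $(x,t),(y,t)\in\Gamma$, then $x=y$. Otherwise there would be $n$ and $(a,b)\in\mathcal X_n$ such that $t_k$ converges to $t$ along both $a$ and $b$, and then $t(n)$ would be both $1$ and $0$. For a compact $K\subseteq F$, consider the compact set
\[
\Gamma[K]=\{t\in2^\omega\mid\exists x\in K\,((x,t)\in\Gamma)\}.
\]
We have shown that $K$ and $K'$ are disjoint if and only if $\Gamma[K]$ and $\Gamma[K']$ are disjoint.

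Suppose now that some family contradicts the proposition. For $\beta<\omega_1$, recursively choose a compact $K_\beta\subseteq F$ that meets $L_\alpha$ for all $\alpha<\beta$, and then a member $L_\beta$ of the family that misses $K_\beta$. There is a clopen subset of $2^\omega$ containing $\Gamma[L_\beta]$ and missing $\Gamma[K_\beta]$. The same clopen set works for two ordinals $\alpha<\beta$. Then $L_\alpha\cap K_\beta=\emptyset$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:compact}
If $F\subseteq Y$ is closed and separable and $P$ is the closure of an $\omega$-bounded family of points, then $P\cap F$ is compact.
\end{corollary}

\begin{proof}
If we could choose $p_\xi\in(P\cap F)\setminus Y_\xi$ for every $\xi$, then these points would contradict Proposition \ref{prop:separable}. So $P\cap F$ is contained in some $Y_\xi$ and is separable. Apply Lemma \ref{lem:basic}(4).
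\end{proof}

\section{Cellular families of compact sets}\label{sec:cellular}

In this section we pass from selections of points to whole compact sets. We start with an observation on connected sets.

\begin{lemma}\label{lem:converge}
Let $P\subseteq Y$ be the closure of an $\omega$-bounded family of points. Let $\langle C_n\mid n\in\omega\rangle$ be a family of connected Lindel\"of sets, each meeting $P$, whose accumulation points all lie in $P$. If $v_n\in C_n$ for all $n$, then $\langle v_n\mid n\in\omega\rangle$ has an accumulation point in $P$.
\end{lemma}

\begin{proof}
The set $Q=P\cap\cl{\bigcup_nC_n}$ is compact by Corollary \ref{cor:compact}. It meets each $C_n$ and contains every accumulation point of $\langle C_n\mid n\in\omega\rangle$. If the conclusion fails, then $Q$ has a compact neighborhood $K$ that contains $v_n$ for only finitely many $n$. By connectedness, all but finitely many $C_n$ meet the compact set $\partial K$. This gives an accumulation point outside $Q$, which is impossible.
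\end{proof}

The following is the key proposition.

\begin{proposition}\label{prop:clopen}
Let $\langle L_\alpha\mid\alpha<\omega_1\rangle$ be a cellular family of compact subsets of $Y$. There are sets $G_\alpha\subseteq L_\alpha$ with the following properties:
\begin{enumerate}
\item If $S$ is positive and $y_\alpha\in L_\alpha\setminus G_\alpha$ for $\alpha\in S$, then the points $y_\alpha$ are $\omega$-bounded on a positive subset of $S$.
\item $G_\alpha$ is clopen in $L_\alpha$ for almost all $\alpha$.
\item If $G_\alpha=L_\alpha$ for uncountably many $\alpha$, then $\langle L_\alpha\mid\alpha<\omega_1\rangle$ has an uncountable locally finite subfamily.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix pairwise disjoint open sets $R_\alpha\supseteq L_\alpha$ and let $R$ be their union. Let $\{L_{\alpha,n}\mid n\in\omega\}$ be a base for the space $L_\alpha$. For each $n$, apply Lemma \ref{lem:split} to $\langle L_{\alpha,n}\mid\alpha<\omega_1\rangle$ and call the resulting set $A_n$. Define
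\[
G_\alpha=\bigcup\{L_{\alpha,n}\mid\alpha\in A_n\},
\]
which is open in $L_\alpha$.

Suppose that the first point fails. By Lemma \ref{lem:split}, we may assume that $\langle y_\alpha\mid\alpha\in S\rangle$ is locally finite. Its range is then closed, so by normality it is contained in an open set $O$ with $\cl O\subseteq R$. Note that $\langle O\cap R_\alpha\mid\alpha\in S\rangle$ is locally finite. There are $n$ and a positive $S'\subseteq S$ such that $y_\alpha\in L_{\alpha,n}\subseteq O$ for $\alpha\in S'$. Hence $\langle L_{\alpha,n}\mid\alpha\in S'\rangle$ is locally finite. But $S'\cap A_n=\emptyset$, since $y_\alpha\notin G_\alpha$. This contradicts the choice of $A_n$.

Suppose that the second point fails. Choose $y_\alpha\in\cl{G_\alpha}\setminus G_\alpha$ for $\alpha$ in a positive set $S$. By the first point, we may assume that these points are $\omega$-bounded. Let $P$ be their closure. The sets $\{y_\alpha\mid\alpha\in S\}$ and $Y\setminus(R\cup P)$ are separated. So there is an open set $O$ containing all the $y_\alpha$ such that $\cl O\subseteq R\cup P$. Let $V_\alpha\subseteq O\cap R_\alpha$ be a connected, second countable open neighborhood of $y_\alpha$. The accumulation points of $\langle V_\alpha\mid\alpha\in S\rangle$ lie in $\cl O\setminus R\subseteq P$.

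Pick $v_\alpha\in V_\alpha\cap G_\alpha$. There are $n$ and a countably infinite $E\subseteq S\cap A_n$ such that $v_\alpha\in L_{\alpha,n}$ for $\alpha\in E$. Then $\langle v_\alpha\mid\alpha\in E\rangle$ is locally finite, contrary to Lemma \ref{lem:converge}.

For the third point, compactness gives a finite $s\subseteq\omega$ and an uncountable $T\subseteq\bigcap_{n\in s}A_n$ such that $L_\alpha=\bigcup_{n\in s}L_{\alpha,n}$ for all $\alpha\in T$. The family is locally finite on $T$.
\end{proof}

Points 1 and 3 immediately give the following:

\begin{corollary}\label{cor:selection}
Let $\langle L_\alpha\mid\alpha<\omega_1\rangle$ be a cellular family of compact subsets of $Y$. Either it has an uncountable locally finite subfamily, or there are an uncountable $T$ and points $y_\alpha\in L_\alpha$ such that $\langle y_\alpha\mid\alpha\in T\rangle$ is $\omega$-bounded.
\end{corollary}

For continua we can say more.

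\begin{corollary}\label{cor:continua}
Let $\langle C_\alpha\mid\alpha<\omega_1\rangle$ be a cellular family of continua in $Y$ and let $u_\alpha,v_\alpha\in C_\alpha$. If $\langle u_\alpha\mid\alpha<\omega_1\rangle$ is $\omega$-bounded, then the closures of $\{u_\alpha\mid\alpha<\omega_1\}$ and $\{v_\alpha\mid\alpha<\omega_1\}$ intersect.
\end{corollary}

\begin{proof}
Let $R$ be the union of pairwise disjoint open sets $R_\alpha\supseteq C_\alpha$, and let $P$ be the closure of $\{u_\alpha\mid\alpha<\omega_1\}$. The open set $U=Y\setminus(P\setminus R)$ contains every $C_\alpha$, and the points $u_\alpha$ are locally finite in $U$.

Apply Proposition \ref{prop:clopen} in the space $U$. By the first point, $u_\alpha\in G_\alpha$ for almost all $\alpha$. By the second point and connectedness, $G_\alpha=C_\alpha$ for almost all $\alpha$. By the third, there is a countably infinite $E$ such that $\langle C_\alpha\mid\alpha\in E\rangle$ is locally finite in $U$. All accumulation points of this family in $Y$ therefore lie in $P$. Now apply Lemma \ref{lem:converge} in $Y$.
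\end{proof}

\section{Selecting points from the boundaries}\label{sec:boundaries}

The next proposition does the work that the collectionwise Hausdorff property does in \cite{Ny02} and \cite{DT}.

\begin{proposition}\label{prop:main}
Let $S$ be positive and let $x_\delta\in B_\delta$ for $\delta\in S$. Then $\langle x_\delta\mid\delta\in S\rangle$ is not locally finite. Consequently, it is $\omega$-bounded on a positive subset of $S$.
\end{proposition}

\begin{proof}
The second statement follows from the first and Lemma \ref{lem:split}. Suppose that the family is locally finite, so $D=\{x_\delta\mid\delta\in S\}$ is closed and discrete. We may assume that $S$ consists of limit ordinals. For $\delta\in S$, choose a compact neighborhood $K_\delta$ of $x_\delta$ with $K_\delta\cap D=\{x_\delta\}$, and an increasing sequence $\langle\delta(j)\mid j\in\omega\rangle$ cofinal in $\delta$. We will build a zero set that contradicts Lemma \ref{lem:zero}.

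We first deal with the closures of the earlier terms of the filtration. Define
\[
Q_{\delta,j}=(K_\delta\cap\cl{Y_{\delta(j)}})\setminus Y_\delta .
\]
For fixed $j$, this is a locally countable family of compact sets. Every positive subset of $S$ has an uncountable subset on which $\delta(j)$ is constant. So by Proposition \ref{prop:separable}, the family is not $\omega$-bounded on any positive set. By Lemma \ref{lem:split} and countable completeness, we may shrink $S$ so that $\langle Q_{\delta,j}\mid\delta\in S\rangle$ is locally finite for every $j$.

Write $K_\delta\setminus\{x_\delta\}$ as a union of compact sets $K_{\delta,m}$ for $m\in\omega$. For all $j$ and $m$, the set $\bigcup_{\delta\in S}(Q_{\delta,j}\cap K_{\delta,m})$ is closed and disjoint from $D$. By normality, there is a zero set $Z\supseteq D$ missing these countably many sets. Let $C_\delta$ be the component of $x_\delta$ in the compact set $(Z\cap K_\delta)\setminus Y_\delta$. By the choice of $Z$,
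\[
(C_\delta\setminus\{x_\delta\})\cap\cl{Y_\xi}=\emptyset\quad\text{for all }\xi<\delta .
\]
It follows that:
\begin{equation}
\text{every uncountable }T\subseteq S\text{ has an uncountable subset on which the sets }C_\delta\setminus\{x_\delta\}\text{ are cellular.}\tag{$*$}
\end{equation}
Indeed, we can recursively choose increasing ordinals $\xi_\alpha$, together with $\delta_\alpha\in T$ above $\xi_\alpha$, such that $C_{\delta_\alpha}\subseteq Y_{\xi_{\alpha+1}}$. The open sets $Y_{\xi_{\alpha+1}}\setminus\cl{Y_{\xi_\alpha}}$ are then as required.

\begin{claim}\label{claim:nobounded}
If $T\subseteq S$ is uncountable and $y_\delta\in C_\delta\setminus\{x_\delta\}$ for $\delta\in T$, then $\langle y_\delta\mid\delta\in T\rangle$ is not $\omega$-bounded.
\end{claim}

Suppose that it is, and let $P$ be its closure. Since $P$ is countably compact, $P\cap D$ is finite. As $y_\delta\notin Y_\delta$, we can remove an initial segment of $T$ and assume that $P\cap D=\emptyset$. Take an open $O\supseteq P$ with $\cl O\cap D=\emptyset$. Let $C'_\delta$ be the component of $y_\delta$ in $C_\delta\cap\cl O$. This continuum omits $x_\delta$, and by Lemma \ref{lem:components}(2) it contains a point $v_\delta\notin O$. By $(*)$, uncountably many of the $C'_\delta$ form a cellular family. But the closure of the points $v_\delta$ misses $P$, contrary to Corollary \ref{cor:continua}. This proves the claim.

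\medskip
Let $L_\delta=C_\delta\cap\partial K_\delta$, a compact subset of $C_\delta\setminus\{x_\delta\}$. By $(*)$, Claim \ref{claim:nobounded} and Corollary \ref{cor:selection}, every uncountable subfamily of $\langle L_\delta\mid\delta\in S\rangle$ has an uncountable locally finite subfamily. So no uncountable subfamily is $\omega$-bounded. By Lemma \ref{lem:split}, the family is locally finite on a positive set $S'\subseteq S$.

The set $\bigcup_{\delta\in S'}L_\delta$ is closed and disjoint from $D$. Choose a zero set $Z'$ missing it, with $D\subseteq Z'\subseteq Z$. Let $\delta\in S'$. The component of $x_\delta$ in $(Z'\cap K_\delta)\setminus Y_\delta$ is contained in $C_\delta\cap Z'$, and hence in the interior of $K_\delta$. By Lemma \ref{lem:components}(1), the point $x_\delta$ belongs to a compact, relatively open subset of $Z'\setminus Y_\delta$. Since $S'$ is stationary, this contradicts Lemma \ref{lem:zero}.
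\end{proof}

We can now remove the restriction on the weight.

\begin{corollary}\label{cor:typeI}
Every connected, hereditarily normal, locally Peano space $X$ has a filtration $\langle X_\alpha\mid\alpha<\omega_1\rangle$ such that $\cl{X_\alpha}\subseteq X_{\alpha+1}$ for all $\alpha$.
\end{corollary}

\begin{proof}
Suppose that $G\subseteq X$ is open and second countable, but $\cl G$ is not Lindel\"of. Build a continuous increasing sequence of second countable open sets $Y_\alpha$, with $Y_0=G$, and points $x_\alpha\in(\cl G\cap Y_{\alpha+1})\setminus Y_\alpha$. In the space $Y=\bigcup_{\alpha<\omega_1}Y_\alpha$ we have $x_\alpha\in B_\alpha$. By Proposition \ref{prop:main}, uncountably many of these points form an $\omega$-bounded family in $Y$. This contradicts Proposition \ref{prop:separable}.

So second countable open sets have Lindel\"of closures. Starting with a nonempty $X_0$, we can thus build a continuous sequence of second countable open sets with $\cl{X_\alpha}\subseteq X_{\alpha+1}$. Its union is open, and it is closed by first countability. Hence it is $X$.
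\end{proof}

\section{Finding cut points}\label{sec:cut}

As in \cite{Ny02} and \cite{DT}, we now find a copy of $\omega_1$ running through the boundaries and compare it with a second selection of boundary points.

\begin{theorem}\label{thm:cut}
Assume \OCA, $\IS(\cF)$ and \PPI. Let $X$ be a connected, hereditarily normal, locally Peano space that is not metrizable. There are a club $C$ and a closed embedding $w:C\to X$ such that $w(\delta)$ is a cut point of $X$ for almost all $\delta$.
\end{theorem}

\begin{proof}
Take a filtration as in Corollary \ref{cor:typeI}, with $X_0\neq\emptyset$. Since $X$ is connected and not second countable, each $B_\alpha=\cl{X_\alpha}\setminus X_\alpha$ is nonempty. These sets are pairwise disjoint. Their union $B$ is closed, since its complement is the union of $X_0$ and the sets $X_{\alpha+1}\setminus\cl{X_\alpha}$. Let $h:B\to\omega_1$ take the value $\alpha$ on $B_\alpha$. It is continuous, because
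\[
h^{-1}[0,\alpha]=B\cap\cl{X_\alpha}=B\cap X_{\alpha+1}
\]
is clopen in $B$ for every $\alpha$.

Choose a point from each $B_\alpha$. By Proposition \ref{prop:main}, uncountably many of these points have a countably compact closure $\Omega\subseteq B$. Note that $|\Omega|\leq\mathfrak c$. By \PPI, there are a club $C$ and a continuous $w:C\to X$ with $w(\delta)\in B_\delta$. The map $w$ is an embedding, with inverse given by $h$. Its image $W$ is countably compact, and hence closed in the first countable space $X$. For $\delta\in C$, let $E_\delta$ be the component of $w(\delta)$ in $X\setminus X_\delta$.

\begin{claim}
$E_\delta\cap B_\delta=\{w(\delta)\}$ for almost all $\delta$.
\end{claim}

Otherwise, choose $v_\delta\in(E_\delta\cap B_\delta)\setminus W$ for a positive set of $\delta$. Apply Proposition \ref{prop:main} in the open subspace $X\setminus W$. We get an uncountable $T$ on which the $v_\delta$ are $\omega$-bounded in $X\setminus W$. By first countability, their closure in $X$ misses $W$.

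If $\xi<\delta$, then $E_\delta$ lies in one component of the open set $X\setminus\cl{X_\xi}$. By Lemma \ref{lem:basic}(2), we can recursively choose increasing ordinals $\xi_\alpha$, ordinals $\delta_\alpha\in T$ above $\xi_\alpha$, and continua $C_\alpha$ such that
\[
w(\delta_\alpha),v_{\delta_\alpha}\in C_\alpha\subseteq X_{\xi_{\alpha+1}}\setminus\cl{X_{\xi_\alpha}}.
\]
The $C_\alpha$ form a cellular family. The points $w(\delta_\alpha)$ are $\omega$-bounded and their closure is contained in $W$. This contradicts Corollary \ref{cor:continua}, and the claim is proved.

\medskip
By Lemma \ref{lem:components}(1) and Lemma \ref{lem:zero} (with $Z=X$), the set $E_\delta$ is noncompact for club many $\delta$. Take such a $\delta$ that also satisfies the claim. Then $E_\delta\setminus\{w(\delta)\}$ is nonempty and equals $E_\delta\setminus\cl{X_\delta}$, which is open by local connectedness. It is also closed in $X\setminus\{w(\delta)\}$, and it misses $X_0$. So $w(\delta)$ is a cut point.
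\end{proof}

A manifold is the topological sum of its components, and a connected manifold of dimension at least two has no cut points. We conclude:

\begin{corollary}\label{cor:manifold}
If \OCA\ and \PPI\ hold and $\IS(\cF)$ holds for some $\cF$, then every hereditarily normal manifold of dimension at least two is metrizable.
\end{corollary}

\section{Forcing continuous selections}\label{sec:frames}

We now drop the standing assumptions. A single forcing will give both $\IS(\cF)$ and \PPI. It uses Todorcevic's method of models as side conditions \cite{Partition}, in the version with matrices of models from \cite{Directed}. The copying of models along isomorphisms follows Kuzeljevic and Todorcevic \cite{KT}.

\begin{definition}
A \emph{frame} is a triple $(\Omega,h,\mathcal L)$ with the following properties:
\begin{enumerate}
\item $\Omega\subseteq H(\omega_1)$ is a topological space, not necessarily Hausdorff, of character at most $\omega_1$. We fix a base $\vec U=\langle U_t\mid t\in2^\omega\rangle$ for it.
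\item $h:\Omega\to\omega_1$, and $\{z\mid h(z)>\xi\}$ is open for every $\xi$.
\item $\mathcal L$ is a family of subsets of $\Omega$, whose members are called \emph{large}.
\end{enumerate}
A \emph{continuous selection} is a continuous map $w:C\to\Omega$, defined on a club, such that $h(w(\delta))=\delta$ for all $\delta\in C$.
\end{definition}

Fix a frame. Let $H=H(\mathfrak c^+)$ and let $<^*$ be a well-order of $H$ of type $|H|$. In this section, a \emph{model} is a countable elementary submodel of
\[
\mathfrak H=(H,\in,<^*,\mathcal L,\Omega,h,\vec U).
\]
If $N$ and $N'$ are isomorphic models, we denote the unique isomorphism by $\pi_{N,N'}$. It fixes every hereditarily countable element of $N$.

\begin{definition}
A point $z\in\Omega$ is \emph{admissible} for a model $N$ if $h(z)=\delta_N$ and the following hold for every $R\in N$ with $R\subseteq\Omega$:
\begin{enumerate}
\item[(a)] If $z\in R$, then $R$ is large.
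\item[(b)] If $R$ is large, then $z\in\cl{R\cap N}$.
\end{enumerate}
The frame is \emph{suitable} if every model has an admissible point. It is \emph{symmetric} if any two isomorphic models (possibly equal) have a common admissible point.
\end{definition}

Suppose that $N$ and $N'$ are isomorphic and $P\in N$ is a model. Then $\pi_{N,N'}(P)$ is a model isomorphic to $P$. Moreover, any $z\in N$ that is admissible for $P$ is admissible for $\pi_{N,N'}(P)$, because admissibility is expressible in $\mathfrak H$.

\begin{definition}
A condition $p\in\bP(\Omega)$ consists of a finite set $d_p\subseteq\omega_1$ and, for each $\delta\in d_p$, a triple $(\cN^p_\delta,z^p_\delta,V^p_\delta)$ such that:
\begin{enumerate}
\item $\cN^p_\delta$ is a finite nonempty set of pairwise isomorphic models of height $\delta$.
\item $z^p_\delta$ is admissible for every member of $\cN^p_\delta$, and $V^p_\delta$ is a basic neighborhood of $z^p_\delta$.
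\item If $\gamma<\delta$ are in $d_p$, then every member of $\cN^p_\gamma$ belongs to some member of $\cN^p_\delta$, and $z^p_\gamma$ belongs to every member of $\cN^p_\delta$.
\end{enumerate}
We let $r\leq p$ if the following hold:
\begin{enumerate}
\item[(i)] $d_p\subseteq d_r$, and for $\delta\in d_p$ we have $\cN^p_\delta\subseteq\cN^r_\delta$ and $z^p_\delta=z^r_\delta$.
\item[(ii)] If $\gamma\in d_r$ and $\delta=\min(d_p\setminus\gamma)$ exists, then $V^r_\gamma\subseteq V^p_\delta$.
\end{enumerate}
\end{definition}

It is enough to verify clause 3 for consecutive elements of $d_p$. If $p\in N$ and $z$ is admissible for $N$, then we can extend $p$ by \emph{putting $N$ and $z$ on top}, with any basic neighborhood of $z$. We regard $\mathfrak H$ as part of the poset (say, as a label of its largest element), so any elementary submodel containing $\bP(\Omega)$ contains $\mathfrak H$.

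\begin{proposition}\label{prop:proper}
Let $M\prec H(\theta)$ be countable, with $\theta$ large and $\bP(\Omega)\in M$. Every condition in which $N=M\cap H$ appears is $(M,\bP(\Omega))$-generic. In particular, if the frame is suitable, then $\bP(\Omega)$ is proper.
\end{proposition}

\begin{proof}
Let $\delta=\delta_N$, let $D\in M$ be open dense, and let $r\in D$ be such that $N\in\cN^r_\delta$. We must find a member of $D\cap M$ compatible with $r$.

Put $d=d_r\cap\delta$ and list $d_r\setminus\delta$ as $\delta=\delta_0<\dots<\delta_{k-1}$. Write $z_i=z^r_{\delta_i}$, and choose $N=N_0\in\dots\in N_{k-1}$ with $N_i\in\cN^r_{\delta_i}$. The finite set
\[
\mathcal K=\{\pi_{N',N}(P)\mid N'\in\cN^r_\delta,\ \gamma\in d,\ P\in\cN^r_\gamma\cap N'\}
\]
belongs to $N$. Let $\cE$ be the set of all $(y_0,\dots,y_{k-1})\in\Omega^k$ for which there is $r'\in D$ with the following properties:
\begin{enumerate}
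\item $d_{r'}$ consists of $d$ followed by ordinals $\varepsilon_0<\dots<\varepsilon_{k-1}$, and $z^{r'}_{\varepsilon_i}=y_i$ for $i<k$.
\item For $\gamma\in d$, we have $z^{r'}_\gamma=z^r_\gamma$, and the members of $\cN^{r'}_\gamma$ are isomorphic to the members of $\mathcal K$ of height $\gamma$.
\item $\mathcal K$ is a subset of some member of $\cN^{r'}_{\varepsilon_0}$.
\end{enumerate}
All the parameters are in $M$, so $\cE\in M\cap H=N$. The condition $r$ witnesses that $(z_0,\dots,z_{k-1})\in\cE$.

Define $\cE_k=\cE$. For $i<k$, let $\cE_i$ be the set of all $\bar y\in\Omega^i$ such that $\{y\mid\bar y^\frown y\in\cE_{i+1}\}$ is large. These sets belong to $N$. By downward induction, using (a) for $z_i$ and $N_i$, we get $(z_0,\dots,z_{i-1})\in\cE_i$ for all $i\leq k$. So the empty sequence is in $\cE_0$. Using (b) for $z_0$ and $N$ a total of $k$ times, we find $(y_0,\dots,y_{k-1})\in\cE\cap N$ with every $y_i$ in $V^r_\delta$. Let $r'\in D\cap M$ be a witness.

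We define a common extension $s$. Let $d_s=d_r\cup d_{r'}$, with the points given by $r$ and $r'$. The models of $s$ are those of $r$, together with all the \emph{copies} $\pi_{N,N'}(P)$, where $P$ is a model of $r'$ and $N'\in\cN^r_\delta$. Choose $V^s_\gamma\subseteq V^r_\gamma\cap V^{r'}_\gamma$ for $\gamma\in d$, choose $V^s_{\varepsilon_i}\subseteq V^{r'}_{\varepsilon_i}\cap V^r_\delta$, and keep $V^s_{\delta_i}=V^r_{\delta_i}$.

By the remarks on isomorphisms, it only remains to check that each model of $s$ that is not at the top belongs to a model at the next height. A copy $\pi_{N,N'}(P)$ belongs to $N'$ if $P$ is at the top of $r'$. Otherwise $P\in P'$ for some model $P'$ at the next height of $r'$, and the copy belongs to $\pi_{N,N'}(P')$. For a model $P$ of $r$, the only new case is when its height is $\max d$. Choose $N'\in\cN^r_\delta$ with $P\in N'$, and $P'\in\cN^{r'}_{\varepsilon_0}$ with $\mathcal K\subseteq P'$. Then $\pi_{N',N}(P)\in P'$, so $P\in\pi_{N,N'}(P')$. Thus $s$ is a condition, and $s\leq r,r'$ by the choice of the neighborhoods.
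\end{proof}

\begin{lemma}\label{lem:dense}
If the frame is suitable, then there are $\omega_1$ dense subsets of $\bP(\Omega)$ such that for every filter $G$ meeting them, the map $w(\delta)=z^p_\delta$ (for $p\in G$ and $\delta\in d_p$) is a continuous selection.
\end{lemma}

\begin{proof}
Fix a local base $\{O(z,\nu)\mid\nu<\omega_1\}$ at each point $z$. For $\delta,\nu<\omega_1$, let $D_{\delta,\nu}$ consist of all $p$ such that $\varepsilon=\min(d_p\setminus\delta)$ exists and one of the following holds:
\begin{enumerate}
\item $\varepsilon=\delta$ and $V^p_\delta\subseteq O(z^p_\delta,\nu)$.
\item $\varepsilon>\delta$ and $h(z)>\delta$ for all $z\in V^p_\varepsilon$.
\end{enumerate}
This set is dense: put a high enough model on top and shrink one neighborhood.

The domain $C$ of $w$ is unbounded. Let $\delta$ be a limit ordinal, take $p\in G\cap D_{\delta,\nu}$, and put $\xi=\sup(d_p\cap\delta)<\delta$. By (ii), in the first case $w$ maps $C\cap(\xi,\delta]$ into $O(w(\delta),\nu)$, and in the second case $C\cap(\xi,\delta]=\emptyset$. So $C$ is closed and $w$ is continuous.
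\end{proof}

\begin{proposition}\label{prop:pic}
Assume \CH\ and $2^{\omega_1}=\omega_2$. If the frame is symmetric, then $\bP(\Omega)$ has size at most $\omega_2$ and has the $\omega_2$-p.i.c.
\end{proposition}

\begin{proof}
Here $H=H(\omega_2)$ has size $\omega_2$, which bounds the size of the poset. Also, a bijection between $\omega_2$ and $H$ is definable in $\mathfrak H$. If $N'$ and $N''$ are isomorphic models and $\alpha\in N'\cap N''\cap\omega_2$ is nonzero, then both contain the $<^*$-least surjection from $\omega_1$ onto $\alpha$, so $N'\cap\alpha=N''\cap\alpha$. It follows that $\pi_{N',N''}$ is the identity on $N'\cap N''$.

Let $M_0,M_1,\pi$ and $p$ be as in Section \ref{sec:prelimforcing}. The models $N_i=M_i\cap H$ are isomorphic, say of height $\delta$. For $r\in\bP(\Omega)\cap M_0$, the conditions $r$ and $\pi(r)$ have the same heights, points and neighborhoods. Form $q$ by adding the models of $\pi(p)$ to $p$ and then putting $\{N_0,N_1\}$ on top, with a common admissible point. Then $q\leq p,\pi(p)$, and $q$ is generic for $M_0$ by Proposition \ref{prop:proper}.

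Let $r\in\bP(\Omega)\cap M_0$ and $s\leq q,r$. Form $s'$ by adding to $s$ all the models $\pi_{N',N_1}(P)$, where $N'\in\cN^s_\delta$ and $P\in N'$ is a model of $s$. We check clause 3 for such a model. If the next height is $\delta$, then it belongs to $N_1$. Otherwise, choose a model $P'$ of $s$ at the next height and $N''\in\cN^s_\delta$ with $P\in P'\in N''$. Since $P\in N'\cap N''$, we have
\[
\pi_{N',N_1}(P)=\pi_{N'',N_1}(P)\in\pi_{N'',N_1}(P').
\]
So $s'$ is a condition, and $s'\leq s,\pi(r)$. Hence $q$ forces that $r\in\dot G$ implies $\pi(r)\in\dot G$. The converse follows by interchanging $N_0$ and $N_1$.
\end{proof}

\section{PFA and the three principles}\label{sec:PFA}

We first put \PPI\ in this setting. The use of a maximal filter of closed sets is the familiar one from the forcings that add a copy of $\omega_1$ (see \cite{Fremlin} and \cite{Balogh}).

\begin{lemma}\label{lem:PPIframe}
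Let $\Omega$ and $h$ be as in \PPI, with the points of $\Omega$ taken to be reals. There is $\mathcal L$ such that $(\Omega,h,\mathcal L)$ is a symmetric frame.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be a maximal filter of closed sets containing all the clopen sets $\{z\mid h(z)>\xi\}$. Call $R$ large if $\cl R\in\mathcal U$. For a model $N$, the set
\[
Z_N=\bigcap\{\cl{F\cap N}\mid F\in\mathcal U\cap N\}
\]
is nonempty, by elementarity and countable compactness. Isomorphic models have the same traces $F\cap N$, and hence the same $Z_N$.

We check that every $z\in Z_N$ is admissible. Continuity of $h$ gives $h(z)=\delta_N$. If $R\in N$ is not large, then some $F\in\mathcal U\cap N$ misses $R$, so $z\notin R$. If $R\in N$ is large, then $z$ is in the closure of $\cl R\cap N$. By first countability and elementarity, $\cl R\cap N\subseteq\cl{R\cap N}$.
\end{proof}

In the next proof, each point carries a countable set of codes. Its purpose, like that of Neeman's decorations \cite{Neeman}, is to make the generic sequence continuous so that we can press down.

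\begin{proposition}\label{prop:PFAIS}
\PFA\ implies $\IS(\cF)$ for the club filter $\cF$.
\end{proposition}

\begin{proof}
Let $\cJ$ be an $\omega_1$-generated ideal. Since $2^{\omega_1}=\mathfrak c$, we can list the sets inside $\cJ$ as $\{T_t\mid t\in2^\omega\}$. Let $\Omega$ consist of the pairs $(\delta,a)$ with $0<\delta<\omega_1$ and $a\subseteq2^\omega$ countable, and let $h(\delta,a)=\delta$. Call $(\delta,a)$ \emph{free} if $\delta\notin\bigcup_{t\in a}T_t$.

A basic neighborhood of $(\delta,a)$ is determined by $\xi<\delta$, a finite $s\subseteq a$ and $J\in\cJ$. It consists of $(\delta,a)$ together with all $(\gamma,b)$ such that:
\[
\xi<\gamma<\delta,\qquad s\subseteq b\subseteq a,\qquad\text{and if $(\gamma,b)$ is free, then $\gamma\notin J$.}
\]
This set contains the neighborhood of each of its points that is given by the same $\xi,s,J$. So we have defined a topology, and its character is at most $\omega_1$. Call $R\subseteq\Omega$ large if for every $\xi<\omega_1$ and every countable $c\subseteq2^\omega$ there is $(\gamma,b)\in R$ with $\gamma>\xi$ and $c\subseteq b$.

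We claim that $z=(\delta_N,N\cap2^\omega)$ is admissible for any model $N$. Clause (a) follows from elementarity. For (b), let $R\in N$ be large and consider the neighborhood of $z$ given by $\xi,s,J$. The set
\[
R'=\{(\gamma,b)\in R\mid\gamma>\xi\text{ and }s\subseteq b\}
\]
is large and belongs to $N$. If it has an element that is not free, then it has one in $N$, and that element is in our neighborhood. So suppose that all its elements are free. Then $T=h[R']$ is not inside $\cJ$. Indeed, if $T=T_t$, then an element $(\gamma,b)\in R'$ with $t\in b$ would not be free. By elementarity, there is a countable $E\in N$ with $E\subseteq T$ and $E\notin\cJ$. Pick $\gamma\in E\setminus J$, and then $b\in N$ with $(\gamma,b)\in R'$. This point is in our neighborhood, which proves the claim.

By Proposition \ref{prop:proper}, Lemma \ref{lem:dense} and \PFA, there is a continuous selection $\delta\mapsto(\delta,a_\delta)$ on a club $C$. Let
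\[
A=\{\delta\in C\mid(\delta,a_\delta)\text{ is free}\}.
\]
If $J\in\cJ$, then by continuity $A\cap J$ has no limit point in $\omega_1$, so it is finite.

Finally, let $S$ be a stationary set disjoint from $A$. We may assume that it consists of limit points of $C$. For $\delta\in S$, choose $t_\delta\in a_\delta$ with $\delta\in T_{t_\delta}$. By continuity, $t_\delta\in a_\gamma$ for some $\gamma\in C\cap\delta$. Pressing down and using that $a_\gamma$ is countable, we find $t$ such that $S\cap T_t$ is stationary. This set is inside $\cJ$.
\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
\PFA\ implies \OCA. It implies \PPI\ by Proposition \ref{prop:proper} and Lemmas \ref{lem:dense} and \ref{lem:PPIframe}, and it implies $\IS(\cF)$ for the club filter by Proposition \ref{prop:PFAIS}. Theorem \ref{thm:A} now follows from Corollary \ref{cor:manifold}. The second part of Theorem \ref{thm:B} follows from Theorem \ref{thm:cut}, since every club is homeomorphic to $\omega_1$.

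For the first part, let $D\subseteq X$ be discrete. Replacing $X$ by a component of the open set $X\setminus(\cl D\setminus D)$, we may assume that $X$ is connected and $D$ is closed. Take a filtration as in Corollary \ref{cor:typeI}. Its boundaries are pairwise disjoint, so by Proposition \ref{prop:main} there is a club $C$ such that $D\cap B_\delta=\emptyset$ for $\delta\in C$. Then $D$ is covered by $X_{\min C}$ and the sets $X_{\delta'}\setminus\cl{X_\delta}$, where $\delta<\delta'$ are consecutive in $C$. These open sets are pairwise disjoint and metrizable, so the points of $D$ have pairwise disjoint neighborhoods.
\end{proof}

\section{Martin's Axiom without large cardinals}\label{sec:MA}

For Theorem \ref{thm:C} we need a symmetric frame for each ideal. The price is that $\cF$ may be larger than the club filter.

Let $\cJ$ be an $\omega_1$-generated ideal. Put $\Omega_\cJ=(\omega_1\setminus\{0\})\times2$ and $h(\delta,i)=\delta$. For $\xi<\delta$ and $J\in\cJ$, the following is a basic neighborhood of $(\delta,i)$:
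\[
\{(\delta,i)\}\cup\{(\gamma,j)\mid\xi<\gamma<\delta,\text{ and }j=0\text{ or }\gamma\notin J\}.
\]
For $R\subseteq\Omega_\cJ$, write $R^i=\{\gamma\mid(\gamma,i)\in R\}$. Call $R$ large if $R^0$ is uncountable, or if there is no $\xi<\omega_1$ such that $R^1\setminus\xi$ is inside $\cJ$.

\begin{lemma}\label{lem:Jframe}
Let $N$ be a model for this frame.
\begin{enumerate}
\item $(\delta_N,0)$ is admissible for $N$. In particular, the frame is symmetric.
\item If $\delta_N$ belongs to no set $T\in N$ inside $\cJ$, then $(\delta_N,1)$ is admissible for $N$.
\item If $w$ is a continuous selection, then $\{\delta\mid w(\delta)=(\delta,1)\}$ is orthogonal to $\cJ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clause (b) holds for both points. Indeed, let $R\in N$ be large, $\xi<\delta_N$ and $J\in\cJ$. If $R^0$ is uncountable, then it has an element in $N$ above $\xi$. Otherwise, $R^1\setminus(\xi+1)$ has a countable subset $E\in N$ that is not in $\cJ$, and we use any element of $E\setminus J$.

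For (a), suppose that $R\in N$ is not large. Then $R^0$ is countable, so $\delta_N\notin R^0$. Also $R^1\setminus\xi$ is inside $\cJ$ for some $\xi\in N$, so $\delta_N\notin R^1$ under the hypothesis of the second point. The third point follows as in Proposition \ref{prop:PFAIS}.
\end{proof}

\begin{theorem}\label{thm:consistency}
If \ZFC\ is consistent, then it is consistent that \MA, $\mathfrak c=\omega_2$, \OCA\ and \PPI\ hold, and that $\IS(\cF)$ holds for some $\cF$.
\end{theorem}

\begin{proof}
Start with \textsf{GCH} and a diamond sequence on $\{\eta<\omega_2\mid\mathrm{cf}(\eta)=\omega_1\}$. We perform a countable support iteration $\langle\bP_\eta,\dot\bQ_\eta\mid\eta<\omega_2\rangle$. Each iterand is either c.c.c.\ of size at most $\omega_1$, or of the form $\bP(\Omega)$ for a symmetric frame. By Theorem \ref{thm:pic} and Proposition \ref{prop:pic}, the iteration is proper and $\omega_2$-c.c., and the intermediate models satisfy \CH\ and $2^{\omega_1}=\omega_2$. Every subset of $\omega_1$ in the final model $V[G]$ appears in an intermediate model.

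At the successor stages we use bookkeeping to treat all c.c.c.\ posets on $\omega_1$, and all $\omega_1$-sequences of countable subsets of $\omega_1$. The first task gives \MA\ and $\mathfrak c=\omega_2$. For the second, we force with $\bP(\Omega_\cJ)$, where $\cJ$ is the ideal generated by the sequence. From now on we identify an ideal with its generating sequence. Being orthogonal to it or inside it is then absolute between our models. For each $\cJ\in V[G]$, fix a stage $\eta(\cJ)$ at which it was treated, and let $A(\cJ)$ be the orthogonal set given there by Lemma \ref{lem:Jframe}(3).

At the stages of cofinality $\omega_1$ we use diamond to guess names, as in the usual consistency proof of \OCA. By the chain condition and \CH\ in the intermediate models, this has the following effect. For every $P\subseteq H(\omega_1)$ in $V[G]$, there is a stage $\eta$ at which the guessed set is $P\cap V[G_\eta]$ and
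\[
(H(\omega_1)^{V[G_\eta]},\in,P\cap V[G_\eta])\prec(H(\omega_1)^{V[G]},\in,P).
\]
If the guessed set codes an open graph that is not countably chromatic, then we use the forcing of Theorem \ref{thm:OCACH}. If it codes $\Omega$ and $h$ as in \PPI, together with countable local bases, then we use the frame of Lemma \ref{lem:PPIframe}. Both hypotheses are first order statements about the displayed structures, so they pass from $V[G]$ to $V[G_\eta]$. (For graphs, recall that closures of independent sets are independent.) A complete subgraph or a continuous selection for the restricted object is also one for the original object. So \OCA\ and \PPI\ hold in $V[G]$.

It remains to find $\cF$. In $V[G]$, let $\Sigma$ be the set of all countable $N\prec H(\omega_2)$ such that for every $\omega_1$-generated ideal $\cJ\in N$, either $\delta_N\in A(\cJ)$ or $\delta_N$ belongs to some $T\in N$ that is inside $\cJ$.

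\begin{claim}
$\Sigma$ is stationary in $[H(\omega_2)]^\omega$.
\end{claim}

Work in $V$. Let $p$ be a condition and $\dot{\mathcal C}$ a name for a club of $[H(\omega_2)]^\omega$. Take a countable $M\prec H(\theta)$ containing them, the iteration, and a name for the map $\cJ\mapsto\eta(\cJ)$. Let $\delta=\delta_M$. We apply Lemma \ref{lem:master} with the following sets $E_\eta$.

If $\bQ_\eta$ is of the form $\bP(\Omega_\cJ)$, let $E_\eta$ consist of the conditions in which the model $M[G_\eta]\cap H(\omega_2)$ appears, with the point $(\delta,1)$ if this point is admissible for it, and with $(\delta,0)$ otherwise. This is allowed by Proposition \ref{prop:proper} and Lemma \ref{lem:Jframe}(1). At the other stages, let $E_\eta$ consist of all the $(M[G_\eta],\bQ_\eta)$-generic conditions.

Let $q$ be the resulting condition and suppose that $q\in G$. Then $p\in G$, and $N=M[G]\cap H(\omega_2)$ belongs to $\mathcal C$ and has height $\delta$. If $\cJ\in N$, then $\eta=\eta(\cJ)$ is in $M[G]\cap\omega_2=M\cap\omega_2$. If the point $(\delta,1)$ was used at stage $\eta$, then $\delta\in A(\cJ)$. If not, then by Lemma \ref{lem:Jframe}(2) there is $T\in M[G_\eta]$ inside $\cJ$ with $\delta\in T$, and this $T$ belongs to $N$. So $N\in\Sigma$, and the claim is proved.

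\medskip
Let $\cF$ consist of the sets $B\subseteq\omega_1$ for which $\{N\in\Sigma\mid\delta_N\notin B\}$ is nonstationary. This is a proper, countably complete filter that extends the club filter. Let $\cJ$ be an $\omega_1$-generated ideal and let $S$ be a positive set disjoint from $A(\cJ)$. Stationarily many $N\in\Sigma$ satisfy $\cJ\in N$ and $\delta_N\in S$. Each of them contains a set $T$ inside $\cJ$ with $\delta_N\in T$. By pressing down, the same $T$ works for stationarily many $N$. Then $S\cap T$ is positive and inside $\cJ$. Hence $\IS(\cF)$ holds.
\end{proof}

Theorem \ref{thm:C} follows from Theorem \ref{thm:consistency} and Corollary \ref{cor:manifold}.

\section{Open questions}

We end with some problems that our arguments do not settle. Hereditary normality was used in Propositions \ref{prop:separable} and \ref{prop:clopen}, and we do not know if normality is enough for Proposition \ref{prop:main}.

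\begin{problem}
Does \PFA\ imply that every normal manifold is $\omega_1$-collectionwise Hausdorff?
\end{problem}

The proof of Proposition \ref{prop:clopen} needs a countable base for each compact set.

\begin{problem}
Does \PFA\ imply that every connected, locally compact, locally connected, hereditarily normal space without cut points is Lindel\"of?
\end{problem}

In Section \ref{sec:MA} we avoided large cardinals by allowing the filter to grow.

\begin{problem}
What is the consistency strength of $\IS(\cF)$ for the club filter $\cF$?
\end{problem}

\end{document}
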